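\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Truncation and Interpolation on Hyperbolic Domains]{Truncation, Interpolation and Self Improving Sobolev-Poincar\'{e} Inequalities on Simply Connected and Gromov Hyperbolic Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification Primary: 46E35, 46B70, 46E30, 26D10.}

\begin{abstract}
We prove that Sobolev functions of any order can be truncated at a level of their highest gradient on every simply connected planar domain, and on every bounded Gromov hyperbolic domain in $\mathbb{R}^{n}$. No extension operator, doubling condition or Poincar\'{e} inequality is assumed. It follows that the homogeneous Sobolev spaces on these domains interpolate by the real and complex methods, and that a pair of Sobolev-Poincar\'{e} inequalities self improves to a symmetrization inequality.
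\end{abstract}
\maketitle

\section{Introduction}

In \cite{MM} Mart\'{\i}n and Milman used truncation to turn the inequality
\begin{equation}
\left\| f-f_{\Omega}\right\|_{L^{q}(\Omega)}\leq C\left\| \nabla f\right\|_{L^{p}(\Omega)}, \label{sp}
\end{equation}
with $p=1$, into a symmetrization inequality, and from it they derived Sobolev-Poincar\'{e} inequalities in all rearrangement invariant (r.i.) spaces. When $q=n/(n-1)$ nothing is lost in this process. They also showed that for smaller $q$ something is lost: $s$-John domains satisfy inequalities (\ref{sp}) with $p>1$ that the Hardy operator attached to the case $p=1$ does not detect. On an irregular domain, then, the exponents $p>1$ carry independent information, and one needs a way of combining two inequalities rather than improving one.

This is a problem of interpolation. It calls for a truncation at a level of $|\nabla f|$, whereas Maz'ya's truncation, used in \cite{MM}, cuts at a level of $f$. For an r.i. space $X(\Omega)$ let $\dot{W}_{X}^{k}=\dot{W}_{X}^{k}(\Omega)$ be the space of $f\in W_{loc}^{k,1}(\Omega)$ with $|\nabla^{k}f|\in X$, taken modulo the space $\mathcal{P}$ of polynomials of degree less than $k$. When $X=L^{p}$ we write $\dot{W}^{k,p}$. The basic formula is
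\begin{equation}
K(t,f;\dot{W}^{k,1},\dot{W}^{k,\infty})\simeq\int_{0}^{t}|\nabla^{k}f|^{\ast}(s)\,ds,\qquad t>0, \label{K}
\end{equation}
where $K(t,f;E_{0},E_{1})=\inf\{\|f_{0}\|_{E_{0}}+t\|f_{1}\|_{E_{1}}:f=f_{0}+f_{1}\}$.

On $\mathbb{R}^{n}$ and on Lipschitz domains, formulas of this type are due to DeVore and Scherer \cite{DS} (see also \cite{CM}), and the complex method was treated by Milman \cite{Mi}. The extension theorem of Jones \cite{Jo} carries such results to uniform domains. For $k=1$, Badr \cite{Ba} replaced the extension operator by a doubling condition and Poincar\'{e} inequalities on all balls.

None of these hypotheses is available on a general simply connected planar domain, on which (\ref{sp}) may fail for all finite $p$ and $q$. What is known for such domains is a qualitative consequence of (\ref{K}), the density of functions with bounded derivatives. It was proved by Koskela and Zhang \cite{KZ} for $k=1$ and by Nandi, Rajala and Schultz \cite{NRS} for all $k$, and it was extended to Gromov hyperbolic domains in \cite{KRZ} and \cite{Na}. In this paper we prove (\ref{K}) itself, for all these domains and all $k$.

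Let $\Omega\subsetneq\mathbb{R}^{n}$ be a domain, $n\geq2$, and let $d(x)=\dist(x,\partial\Omega)$. We write $\Omega(z,r)$ for the component of $B(z,r)\cap\Omega$ that contains $z$.

\begin{definition}
Let $A\geq1$. We say that $\Omega\in\mathcal{H}(A)$ if any two points $x,y\in\Omega$ can be joined by a curve $\gamma\subset\Omega$ such that every curve $\beta\subset\Omega$ from $x$ to $y$ satisfies
\begin{equation}
\beta\cap\Omega(z,Ad(z))\neq\emptyset\quad\text{for all }z\in\gamma, \label{H1}
\end{equation}
and
\begin{equation}
\diam\gamma\leq A\diam\beta. \label{H2}
\end{equation}
We let $\mathcal{H}=\bigcup_{A}\mathcal{H}(A)$.
\end{definition}

Condition (\ref{H1}) is a form of the separation property of Buckley and Koskela \cite{BK}, and (\ref{H2}) is the Gehring-Hayman inequality for diameters. Every simply connected domain $\Omega\subsetneq\mathbb{R}^{2}$ belongs to $\mathcal{H}(A)$, with an absolute constant $A$. Every bounded domain in $\mathbb{R}^{n}$ whose quasihyperbolic metric is Gromov hyperbolic belongs to $\mathcal{H}$. Both facts are recalled in the Appendix. The second covers bounded finitely connected planar domains and bounded quasiconformal images of uniform domains (cf. \cite{BHK}).

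Let $M$ be the uncentered Hardy-Littlewood maximal operator of $\mathbb{R}^{n}$. Our main result is the following

\begin{theorem}
\label{teoA}Let $\Omega\in\mathcal{H}(A)$ and $k\geq1$. Let $f\in W_{loc}^{k,1}(\Omega)$, and suppose that $F=|\nabla^{k}f|\chi_{\Omega}\in L^{1}+L^{\infty}$. Then for every $\lambda>0$ there exists $g\in\dot{W}^{k,\infty}(\Omega)$ such that
\[
|\nabla^{k}g|\leq C\lambda\ \text{ a.e. in }\Omega,\qquad\nabla^{k}g=\nabla^{k}f\ \text{ a.e. in }\Omega\setminus\{MF>\lambda\}.
\]
The constant $C$ depends only on $n$, $k$ and $A$. In particular, for simply connected planar domains it depends only on $k$.
\end{theorem}

In the classical truncations on $\mathbb{R}^{n}$ (cf. \cite{AF}, \cite{Au}) one has $g=f$ outside $\{MF>\lambda\}$. This is impossible here, since $f$ can change by a large amount, at almost no cost, across a narrow passage. We have to add different polynomials to $f$ on different parts of $\Omega$, and the main point is to choose them consistently.

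Theorem \ref{teoA} settles the interpolation problem for the class $\mathcal{H}$.

\begin{theorem}
\label{teoB}Let $\Omega\in\mathcal{H}(A)$ and $k\geq1$. Then

(i) Formula (\ref{K}) holds, with constants that depend only on $n,k,A$.

(ii) With constants of the same kind, for any two r.i. spaces\footnote{We follow \cite{BS} for r.i. spaces, for the decreasing rearrangement $f^{\ast}$ and for $f^{\ast\ast}(t)=\frac{1}{t}\int_{0}^{t}f^{\ast}$. If $|\Omega|=1$, then $\hat{X}$ is the representation of $X(\Omega)$ on $(0,1)$.} $X_{0}(\Omega),X_{1}(\Omega)$,
\[
K(t,f;\dot{W}_{X_{0}}^{k},\dot{W}_{X_{1}}^{k})\simeq K(t,|\nabla^{k}f|;X_{0},X_{1}).
\]
In particular, if $1\leq p_{0}<p_{1}\leq\infty$, $0<\theta<1$, $\frac{1}{p}=\frac{1-\theta}{p_{0}}+\frac{\theta}{p_{1}}$ and $1\leq r\leq\infty$, then
\[
(\dot{W}^{k,p_{0}},\dot{W}^{k,p_{1}})_{\theta,r}=\dot{W}_{L^{p,r}}^{k}.
\]

(iii) If moreover $p_{1}<\infty$, then $[\dot{W}^{k,p_{0}},\dot{W}^{k,p_{1}}]_{\theta}=\dot{W}^{k,p}$.
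\end{theorem}

The symbol $a\preceq b$ stands for $a\leq Cb$ with $C$ independent of the functions and variables involved, and $a\simeq b$ stands for $a\preceq b\preceq a$.

We can now return to the question we started with. Fix a linear projection $\Pi$ of $W_{loc}^{k,1}(\Omega)$ onto $\mathcal{P}$; for $k=1$ one may take the mean value over a fixed ball. Given $1\leq p_{0}<p_{1}<\infty$ and $1\leq q_{0}<q_{1}\leq\infty$, let $m=\left(\frac{1}{q_{0}}-\frac{1}{q_{1}}\right)/\left(\frac{1}{p_{0}}-\frac{1}{p_{1}}\right)$ and consider Calder\'{o}n's operator
\[
Sh(t)=t^{-1/q_{0}}\int_{0}^{t^{m}}s^{1/p_{0}}h(s)\frac{ds}{s}+t^{-1/q_{1}}\int_{t^{m}}^{1}s^{1/p_{1}}h(s)\frac{ds}{s},\qquad0<t<1.
\]

\begin{theorem}
\label{teoC}Let $\Omega\in\mathcal{H}$, $|\Omega|=1$, and $k\geq1$. The following statements are equivalent

(i) For $i=0,1$ and all $f\in\dot{W}^{k,1}$,
\[
\left\| f-\Pi f\right\|_{L^{q_{i},\infty}(\Omega)}\preceq\left\| \nabla^{k}f\right\|_{L^{p_{i},1}(\Omega)}.
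\]

(ii) For all $f\in\dot{W}^{k,1}$,
\[
(f-\Pi f)^{\ast}(t)\preceq S(|\nabla^{k}f|^{\ast})(t),\qquad0<t<1.
\]

When they hold, $\|f-\Pi f\|_{Y(\Omega)}\preceq\|\nabla^{k}f\|_{X(\Omega)}$ for all r.i. spaces such that $S:\hat{X}\rightarrow\hat{Y}$ is bounded. Moreover, for any $\Omega\in\mathcal{H}$ with $|\Omega|=1$, the set of points $(1/p,1/q)\in(0,1]\times[0,1]$ for which $\|f-\Pi f\|_{q}\preceq\|\nabla^{k}f\|_{p}$ is convex.
\end{theorem}

The convexity statement fails for general planar domains, already when $k=1$ (Proposition \ref{contra} below). Hence Theorems \ref{teoA} and \ref{teoB} fail for them too. The use of homogeneous spaces is also essential (Remark \ref{inh}). We do not claim that $\Omega\in\mathcal{H}$ is necessary for (\ref{K}).

Finally, we obtain an estimate of Meyers type \cite{Me} for the Neumann problem, valid up to the boundary.

\begin{theorem}
\label{teoD}Let $\Omega\in\mathcal{H}$, and let $\mathcal{A}(x)$ be a bounded measurable field of linear maps on symmetric $k$-tensors, with $\operatorname{Re}\langle\mathcal{A}(x)\xi,\xi\rangle\geq|\xi|^{2}$. There exists $\eta>0$ such that, if $|p-2|<\eta$, then for each tensor field $H\in L^{p}(\Omega)$ there is a unique $u\in\dot{W}^{k,p}$ with
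\[
\int_{\Omega}\langle\mathcal{A}\nabla^{k}u,\nabla^{k}\varphi\rangle=\int_{\Omega}\langle H,\nabla^{k}\varphi\rangle\quad\text{for all }\varphi\in\dot{W}^{k,p^{\prime}},
\]
and $\|\nabla^{k}u\|_{p}\preceq\|H\|_{p}$.
\end{theorem}

The paper is organized as follows. Section \ref{sec2} contains the proof of Theorem \ref{teoA}. In Section \ref{sec3} we deduce Theorems \ref{teoB} and \ref{teoC} and give the counterexamples, and in Section \ref{sec4} we prove Theorem \ref{teoD}. The geometric facts quoted above are collected in the Appendix.

\section{\label{sec2}Truncation on Domains}

We proceed in two stages. The first is the usual Whitney construction, performed inside $\Omega$. It works on any domain, but it controls $\nabla^{k}g$ only where $\Omega$ is thick compared with the set $\{MF>\lambda\}$. The second stage repairs the thin parts, and this is where the geometry enters.

Both stages use the following standard covering lemma (cf. \cite[Section 1.4]{Ho}).

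\begin{lemma}
\label{cover}Let $G\subset\mathbb{R}^{n}$ be open, and let $r:G\rightarrow(0,\infty)$ be Lipschitz with constant at most $1/100$. There are balls $B_{i}=B(x_{i},r_{i})$, with $x_{i}\in G$ and $r_{i}=r(x_{i})$, and functions $\varphi_{i}\in C^{\infty}(G)$, such that

a. The balls $\frac{1}{4}B_{i}$ cover $G$. The balls $4B_{i}$ have bounded overlap and are locally finite in $G$.

b. $\sum_{i}\varphi_{i}=1$ on $G$, $\varphi_{i}=0$ outside $\frac{1}{2}B_{i}$, and $|\nabla^{j}\varphi_{i}|\leq C(n,j)r_{i}^{-j}$.
\end{lemma}

Indeed, it suffices to take a maximal disjoint family of balls $B(x,r(x)/10)$ and to normalize the corresponding bump functions. The balls $B_{i}$ need not be contained in $G$.

\begin{lemma}
\label{interior}Let $\Omega\subsetneq\mathbb{R}^{n}$ be any domain, and let $f,F,\lambda$ be as in Theorem \ref{teoA}. Suppose that $O=\{MF>\lambda\}\neq\mathbb{R}^{n}$, and let $\delta(x)=\dist(x,\mathbb{R}^{n}\setminus O)$. There exists $u\in W_{loc}^{k,\infty}(\Omega)$ such that $\nabla^{k}u=\nabla^{k}f$ a.e. in $\Omega\setminus O$ and
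\[
|\nabla^{k}u|\leq C(n,k)\,\lambda\left(1+\delta/d\right)^{n}\quad\text{a.e. in }\Omega.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{cover} to $G=\Omega\cap O$ and $r=\min(d,\delta)/100$. Then $4B_{i}\subset G$. By the Poincar\'{e} inequality on balls there are $P_{i}\in\mathcal{P}$ with
\begin{equation}
\int_{4B_{i}}|\nabla^{j}(f-P_{i})|\preceq r_{i}^{k-j}\int_{4B_{i}}F,\qquad0\leq j\leq k. \label{poin}
\end{equation}
Let
\[
u=f-\sum_{i}\varphi_{i}(f-P_{i}).
\]
The balls $4B_{i}$ that meet a given compact subset of $\Omega$ lie in a fixed larger compact subset. So, by (\ref{poin}) and bounded overlap, the series converges absolutely in $W_{loc}^{k,1}(\Omega)$. Its terms are supported in $G$. Therefore $\nabla^{k}u=\nabla^{k}f$ a.e. in $\Omega\setminus O$, and there $F\leq\lambda$ a.e.

Every ball with center $x_{i}$ and radius larger than $\delta(x_{i})$ contains a point where $MF\leq\lambda$. Hence
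\begin{equation}
\frac{1}{|4B_{i}|}\int_{4B_{i}}F\leq\lambda\left(\frac{\delta(x_{i})}{4r_{i}}\right)^{n}\preceq\lambda\left(1+\frac{\delta(x)}{d(x)}\right)^{n},\qquad x\in B_{i}. \label{media}
\end{equation}
Let $x\in B_{l}$. Near $x$ we have $u=P_{l}+\sum_{i}\varphi_{i}(P_{i}-P_{l})$, where only the indices with $x\in B_{i}$ contribute. For these $B_{l}\subset4B_{i}$. Then (\ref{poin}), (\ref{media}) and the equivalence of norms on $\mathcal{P}$ give
\[
|\nabla^{j}(P_{i}-P_{l})(x)|\preceq r_{l}^{k-j}\lambda(1+\delta(x)/d(x))^{n}.
\]
The result follows from Leibniz' rule.
\end{proof}

The second stage is the main result of this section.

\begin{theorem}
\label{repair}Let $\Omega\in\mathcal{H}(A)$, and let $\rho:\Omega\rightarrow(0,\infty)$ be a $2$-Lipschitz function with $\rho\geq d$. Suppose that $u\in W_{loc}^{k,\infty}(\Omega)$ satisfies $|\nabla^{k}u|\leq(\rho/d)^{n}$ a.e. Then there exists $g$ with $|\nabla^{k}g|\leq C(n,k,A)$ a.e. in $\Omega$, such that $g-u$ coincides with an element of $\mathcal{P}$ in a neighborhood of each point of $\{\rho=d\}$.
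\end{theorem}

Theorem \ref{teoA} follows at once. If $\{MF>\lambda\}=\mathbb{R}^{n}$, take $g=0$. Otherwise apply Theorem \ref{repair} with $\rho=d+\delta$ to the function of Lemma \ref{interior}, divided by $C\lambda$, and note that $\rho=d$ on $\Omega\setminus O$.

The idea of cutting a hyperbolic domain along small separating sets comes from \cite{KZ} and \cite{KRZ}. We need cuts at all scales and at all depths, with no accumulation of errors. To organize them we borrow a device used to approximate graphs by trees, namely the components of the complements of balls around a root (cf. \cite{CD}, and the bottleneck criterion of \cite{Man}).

\begin{proof}[Proof of Theorem \ref{repair}]
All constants depend only on $n,k,A$. Fix
\[
\varepsilon=\frac{10^{-5}}{A},\qquad c=\frac{\varepsilon}{10A^{2}}.
\]

\emph{Step 1. Cells.} Apply Lemma \ref{cover} to $G=\Omega$ and $r=\varepsilon\rho$. A \emph{cell} is a component $U$ of one of the sets $B_{i}\cap\Omega$; cells with different indices $i$ are regarded as different. For such $U$ put
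\[
x_{U}=x_{i},\qquad\rho_{U}=\rho(x_{i}),\qquad\varphi_{U}=\varphi_{i}\chi_{U}.
\]
The functions $\varphi_{U}$ form a smooth, locally finite partition of unity in $\Omega$, with bounded overlap and with $|\nabla^{j}\varphi_{U}|\preceq\rho_{U}^{-j}$ for $j\leq k$. The support of $\varphi_{U}$, relative to $\Omega$, is contained in $U$.

Two cells are adjacent if they intersect. This makes the set of cells a connected graph, whose distance we denote by $\sigma$. The union of the cells of a path is open and connected, so any two of its points are joined by a curve inside it. For adjacent cells $\rho_{V}\leq(1+5\varepsilon)\rho_{U}$. Therefore
\begin{equation}
\sigma(U,V)\leq100\quad\Longrightarrow\quad V\subset B\left(x_{U},\frac{\rho_{U}}{100A}\right)\ \text{ and }\ \rho_{V}\simeq\rho_{U}. \label{size}
\end{equation}

Write $\Sigma(z)=\Omega(z,Ad(z))$. Call a point $w\in\Omega$ \emph{thin} if $d(w)\leq c\rho(w)$. If $w$ is thin and $w\in\frac{1}{4}B_{i}$, then $B(w,3A^{2}d(w))\subset B_{i}$. We may therefore fix a cell $W(w)$ that contains $\Omega(w,3A^{2}d(w))$. The cells $W(w)$ will be called \emph{thin cells}. If $z\in\Sigma(w)$, then $d(z)\leq(1+A)d(w)$, so the connected set $\Sigma(w)\cup\Sigma(z)$ lies in $B(w,3A^{2}d(w))$. Thus
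\begin{equation}
w\text{ thin},\ z\in\Sigma(w)\quad\Longrightarrow\quad\Sigma(w)\cup\Sigma(z)\subset W(w). \label{sigma}
\end{equation}

If there are no thin points, then $|\nabla^{k}u|\leq c^{-n}$ and we take $g=u$. Otherwise we fix a thin cell $U_{0}$ and a point $o\in U_{0}$, and we define the \emph{height} of a cell by $h(U)=\sigma(U_{0},U)$.

\emph{Step 2. Pockets.} Let $t\geq0$ be an integer, and let $D$ be a connected component of the subgraph $\{h\geq t\}$. We call $t$ the \emph{level} of $D$, and the cells of $D$ of height $t$ its \emph{bottom}. Following a shortest path to $U_{0}$, we see that each $U\in D$ is at distance $h(U)-t$ from the bottom.

We say that $D$ is a \emph{pocket} if there is a thin cell $W$ such that $\sigma(V,W)\leq4$ for every $V$ in the bottom of $D$. In particular, the bottom of a pocket has diameter at most $8$. The whole graph is a pocket of level $0$. The pockets that contain a given cell $U$ form a finite chain. Let $D(U)$ be the smallest one, and let $t(U)$ be its level. We claim the following.

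\smallskip
$(\ast)$ \emph{Let $x\in U$, and let $W$ be a thin cell with $h(W)\geq t(U)-1$. If every curve from $o$ to $x$ meets $W$, then $\sigma(U,W)\leq3$.}
\smallskip

Let $N=\{V:\sigma(V,W)\leq1\}$. By hypothesis, every path of cells from $U_{0}$ to $U$ meets $N$. Suppose that $\sigma(U,W)\geq4$. Considering a shortest path we find
\[
h(U)\geq(h(W)-1)+(\sigma(U,W)-1)\geq h(W)+2.
\]
Let $D^{\prime}$ be the component of $\{h\geq h(W)+2\}$ that contains $U$. It is connected and disjoint from $N$. Hence every path from $U_{0}$ to a cell of $D^{\prime}$ meets $N$, since otherwise it could be continued inside $D^{\prime}$ to $U$.

Let $V^{\prime}$ be in the bottom of $D^{\prime}$. A shortest path from $U_{0}$ to $V^{\prime}$ contains some $V\in N$, and $\sigma(V,V^{\prime})=h(V^{\prime})-h(V)\leq3$. So $\sigma(V^{\prime},W)\leq4$, and $D^{\prime}$ is a pocket. It contains $U$ and its level is $h(W)+2>t(U)$. This contradiction proves $(\ast)$.

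\emph{Step 3. Anchors.} Call $U$ \emph{deep} if $h(U)\geq t(U)+5$, and \emph{shallow} otherwise. A shallow cell is within distance $8$ of a thin cell.

Let $U$ be deep. Choose $x\in U$ and a curve $\gamma$ from $o$ to $x$ that satisfies (\ref{H1}). Let $G_{U}$ be the union of the cells $V$ with $\sigma(V,U)\leq3$. It is an open set, and $o\notin G_{U}$ because $h(U)\geq5$. We define the \emph{anchor} $a_{U}$ as the first point of $\gamma$ in the closure of $G_{U}$, and we let $\gamma_{U}$ be the part of $\gamma$ from $o$ to $a_{U}$. Then $\gamma_{U}\cap G_{U}=\emptyset$. A cell that contains $a_{U}$ meets $G_{U}$. It is therefore within distance $4$ of $U$, and since $U$ is deep it belongs to $D(U)$. We claim that
\begin{equation}
w\text{ thin},\ h(W(w))\geq t(U)-1\quad\Longrightarrow\quad\gamma_{U}\cap\Sigma(w)=\emptyset. \label{avoid}
\end{equation}
Indeed, suppose that $z\in\gamma_{U}\cap\Sigma(w)$. By (\ref{H1}) every curve from $o$ to $x$ meets $\Sigma(z)$, and $\Sigma(z)\subset W(w)$ by (\ref{sigma}). Then $(\ast)$ gives $\sigma(U,W(w))\leq3$. Hence $z\in G_{U}$, which is impossible.

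Now let $U,V$ be deep cells with $D(U)=D(V)=D$, and let $t$ be the level of $D$. Let $\Gamma$ be a curve from $a_{U}$ to $a_{V}$ that satisfies (\ref{H1}) and (\ref{H2}). Then
\begin{equation}
\Gamma\text{ contains no thin point.} \label{nothin}
\end{equation}
To see this, suppose that $w\in\Gamma$ is thin. The two anchors can be joined by a curve inside the union of the cells of $D$. By (\ref{H1}) this curve meets $\Sigma(w)\subset W(w)$, and so $h(W(w))\geq t-1$. But then, by (\ref{avoid}), the curve $\gamma_{U}\cup\gamma_{V}$ joins $a_{U}$ to $a_{V}$ without meeting $\Sigma(w)$. This contradicts (\ref{H1}).

\emph{Step 4. Comparison of Taylor polynomials.} The function $u$ is of class $C^{k-1}$. Let $T_{y}\in\mathcal{P}$ be its Taylor polynomial of degree $k-1$ at $y$. For $P\in\mathcal{P}$ put
\[
\|P\|_{U}=\rho_{U}^{-k}\sup_{B(x_{U},\rho_{U})}|P|.
\]
By (\ref{size}), $\|P\|_{U}\simeq\|P\|_{V}$ when $\sigma(U,V)\leq100$. We claim that
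\begin{equation}
U,V\text{ deep},\ D(U)=D(V),\ \sigma(U,V)\leq50\quad\Longrightarrow\quad\|T_{a_{U}}-T_{a_{V}}\|_{U}\preceq1. \label{taylor}
\end{equation}

By (\ref{size}) the two anchors are joined by a curve inside $B(x_{U},\rho_{U}/100A)$. Hence, by (\ref{H2}), $\Gamma\subset B(x_{U},\rho_{U}/30)$. It follows that $\rho_{U}/2\leq\rho\leq2\rho_{U}$ on $\Gamma$, and by (\ref{nothin}) that $d\geq c\rho_{U}/2$ on $\Gamma$.

Let $s=c\rho_{U}/10$. A maximal $s$-separated subset of $\Gamma$ has a bounded number of points. Since $\Gamma$ is connected, we can find points $a_{U}=y_{0},y_{1},\ldots,y_{l}=a_{V}$ of $\Gamma$ with $|y_{i}-y_{i+1}|<2s$ and $l\preceq1$. Each ball $B(y_{i},2s)$ lies in $\Omega$, and on it $\rho/d\leq10/c$, so that $|\nabla^{k}u|\preceq1$. By Taylor's formula $\|T_{y_{i}}-T_{y_{i+1}}\|_{U}\preceq1$. Summing over $i$ gives (\ref{taylor}).

\emph{Step 5. Choice of the polynomials.} By induction on the level of the pocket $D$, we define $E_{D},\pi_{D}\in\mathcal{P}$, and $P_{U}\in\mathcal{P}$ for all cells with $D(U)=D$.

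If $D$ has level $0$, let $E_{D}=0$. If $D$ has level $t\geq1$, choose a cell $V_{D}$ of height $t-1$ adjacent to $D$, and let $E_{D}=P_{V_{D}}$. This polynomial has already been defined, since $t(V_{D})\leq t-1$. If there are deep cells with $D(U)=D$, choose one of least height, call it $U_{D}$, and let $\pi_{D}=E_{D}-T_{a_{U_{D}}}$. Otherwise let $\pi_{D}=0$. For $D(U)=D$ put
\[
P_{U}=\begin{cases}
E_{D} & \text{if }U\text{ is shallow},\\
T_{a_{U}}+\pi_{D} & \text{if }U\text{ is deep}.
\end{cases}
\]

We first check that
\begin{equation}
D(U)=D(V),\ \sigma(U,V)\leq10\quad\Longrightarrow\quad\|P_{U}-P_{V}\|_{U}\preceq1. \label{same}
\end{equation}
This is trivial if both cells are shallow, and it is (\ref{taylor}) if both are deep. Suppose that $U$ is deep and $V$ is shallow, and let $t$ be the level of $D=D(U)$. Then $h(U_{D})\leq h(U)\leq t+14$. Passing through the bottom of $D$ we get $\sigma(U,U_{D})\leq14+8+14$. Since $P_{U}-P_{V}=T_{a_{U}}-T_{a_{U_{D}}}$, (\ref{taylor}) applies again.

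Next, let $U,V$ be adjacent cells with $D(U)\neq D(V)$. Some pocket contains exactly one of them, say $V\in D$ and $U\notin D$. If $t$ is the level of $D$, this forces $h(V)=t$ and $h(U)=t-1$. Hence $D(V)=D$, the cell $V$ is shallow, and $P_{V}=P_{V_{D}}$.

The cells $U$ and $V_{D}$ both have height $t-1$ and are adjacent to the bottom of $D$. Thus $\sigma(U,V_{D})\leq10$. They are connected through $D$, so they belong to the same component of $\{h\geq t-1\}$, and therefore $D(U)=D(V_{D})$. Applying (\ref{same}) to $U$ and $V_{D}$, we conclude that
\begin{equation}
\|P_{U}-P_{V}\|_{U}\preceq1\quad\text{for all adjacent cells }U,V. \label{adj}
\end{equation}
We have also seen that
\begin{equation}
U,V\text{ adjacent and deep}\quad\Longrightarrow\quad D(U)=D(V). \label{deep}
\end{equation}

\emph{Step 6. Gluing.} Call $U$ \emph{thick} if it contains a point where $\rho=d$. In this case the ball $B=B(x_{U},\rho_{U}/100)$ lies in $\Omega$, and $\rho\leq2d$ on $B$. By (\ref{size}) there is no thin cell within distance $100$ of $U$, and so $U$ is deep. Moreover $U\subset B$, $a_{U}\in B$, and $|\nabla^{k}u|\leq2^{n}$ on $B$. Taylor's formula yields
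\begin{equation}
|\nabla^{j}(u+\pi_{D(U)}-P_{U})|=|\nabla^{j}(u-T_{a_{U}})|\preceq\rho_{U}^{k-j}\quad\text{on }U,\qquad0\leq j\leq k. \label{thick}
\end{equation}
Let $g_{U}=u+\pi_{D(U)}$ if $U$ is thick, let $g_{U}=P_{U}$ otherwise, and define
\[
g=\sum_{U}\varphi_{U}g_{U}.
\]
On a cell $V$ we have $g=P_{V}+\sum_{U}\varphi_{U}(g_{U}-P_{V})$. By (\ref{adj}) and (\ref{thick}), $|\nabla^{j}(g_{U}-P_{V})|\preceq\rho_{V}^{k-j}$ on $U\cap V$ for $0\leq j\leq k$. Leibniz' rule then gives $|\nabla^{k}g|\preceq1$.

Finally, suppose that $\rho(x)=d(x)$. Near $x$, only the cells that contain $x$ contribute to $g$. They are thick, hence deep, and by (\ref{deep}) they all have the same pocket $D(U)=D$. Thus $g=u+\pi_{D}$ near $x$.
\end{proof}

\section{\label{sec3}Proof of Theorems \ref{teoB} and \ref{teoC}}

Let $f$ and $F$ be as in Theorem \ref{teoA}, with $F\neq0$, and let $\tau>0$. Recall that $(MF)^{\ast}\leq c_{n}F^{\ast\ast}$ (cf. \cite[Chapter 3, Theorem 3.8]{BS}). We apply Theorem \ref{teoA} with $\lambda=c_{n}F^{\ast\ast}(\tau)$. The set $O=\{MF>\lambda\}$ then has measure at most $\tau$, and $f=b+g$ with
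\begin{equation}
|\nabla^{k}b|\leq(F+C\lambda)\chi_{O},\qquad|\nabla^{k}g|\leq C\lambda\chi_{O}+\min(F,\lambda). \label{cz}
\end{equation}

\subsection{The proof of Theorem \ref{teoB}}

\begin{proof}
(i) By (\ref{cz}),
\[
\|\nabla^{k}b\|_{1}+\tau\|\nabla^{k}g\|_{\infty}\preceq\int_{0}^{\tau}F^{\ast}(s)\,ds+\lambda\tau\preceq\int_{0}^{\tau}F^{\ast}(s)\,ds.
\]
The opposite inequality holds on any domain, because $\int_{0}^{\tau}F^{\ast}=K(\tau,F;L^{1},L^{\infty})$.

(ii) The inequality $\succeq$ is clear. Suppose that $F=F_{0}+F_{1}$ with $0\neq F_{i}\in X_{i}$, and write $K(s,\cdot)$ for the $K$-functional of the couple $(\dot{W}^{k,1},\dot{W}^{k,\infty})$. By (i),
\[
K(s,f)\preceq sF_{0}^{\ast\ast}(s)+sF_{1}^{\ast\ast}(s),\qquad s>0.
\]
We use the $K$-divisibility theorem of Brudnyi and Krugljak \cite[Theorem 3.2.7]{BrK}. It states that, in any Banach couple, if $K(\cdot,f)\leq\psi_{0}+\psi_{1}$ with $\psi_{i}$ positive and concave, then $f=f_{0}+f_{1}$ with $K(\cdot,f_{i})\leq C\psi_{i}$, where $C$ is absolute. In our case this gives $|\nabla^{k}f_{i}|^{\ast\ast}\preceq F_{i}^{\ast\ast}$. By the Hardy-Littlewood-P\'{o}lya principle, $\|\nabla^{k}f_{i}\|_{X_{i}}\preceq\|F_{i}\|_{X_{i}}$. If one of the $F_{i}$ vanishes, the same conclusion is trivial. This proves the formula for the $K$-functional, and the last statement follows from $(L^{p_{0}},L^{p_{1}})_{\theta,r}=L^{p,r}$.

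(iii) Interpolating the operator $\nabla^{k}$ we get $[\dot{W}^{k,p_{0}},\dot{W}^{k,p_{1}}]_{\theta}\subset\dot{W}^{k,p}$. For the converse we argue as is customary for Hardy spaces (cf. \cite{JJ}).

Let $\|\nabla^{k}f\|_{p}=1$, and note that $1<p<\infty$. For $j\in\mathbb{Z}$ let $O_{j}=\{MF>2^{j}\}$, let $g_{j}$ be given by Theorem \ref{teoA} with $\lambda=2^{j}$, and put $v_{j}=g_{j+1}-g_{j}$. Then
\[
|\nabla^{k}v_{j}|\preceq2^{j}\chi_{O_{j}},\qquad\sum_{j}2^{jp}|O_{j}|\preceq\|MF\|_{p}^{p}\preceq1.
\]
Moreover $|\nabla^{k}(f-g_{j})|\preceq\chi_{O_{j}}MF$ and $|\nabla^{k}g_{j}|\preceq\min(2^{j},MF)$. By dominated convergence,
\begin{equation}
f=\sum_{j\in\mathbb{Z}}v_{j}\ \text{ in }\dot{W}^{k,p},\qquad v_{j}\in\dot{W}^{k,1}\cap\dot{W}^{k,\infty}. \label{atoms}
\end{equation}
Let $\frac{1}{p(z)}=\frac{1-z}{p_{0}}+\frac{z}{p_{1}}$. For a finite set $J\subset\mathbb{Z}$ consider
\[
\Phi_{J}(z)=e^{(z-\theta)^{2}}\sum_{j\in J}2^{j(p/p(z)-1)}v_{j},\qquad\Phi_{J}(\theta)=\sum_{j\in J}v_{j}.
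\]
Let $\operatorname{Re}z=i\in\{0,1\}$. Since $p/p_{i}>0$, a sum of distinct terms $2^{jp/p_{i}}$ is comparable to its largest term. Therefore
\[
|\nabla^{k}\Phi_{J}(z)|^{p_{i}}\preceq\Big(\sum_{j\in J}2^{jp/p_{i}}\chi_{O_{j}}\Big)^{p_{i}}\preceq\sum_{j\in J}2^{jp}\chi_{O_{j}}.
\]
Thus the norm of $\sum_{j\in J}v_{j}$ in the complex interpolation space is at most $C(\sum_{j\in J}2^{jp}|O_{j}|)^{1/p}$. It follows that the series in (\ref{atoms}) converges in that space, and that its sum $f$ has norm $\preceq1$.
\end{proof}

\subsection{The proof of Theorem \ref{teoC}}

\begin{proof}
$(i)\rightarrow(ii)$. Let $0<t<1$ and use (\ref{cz}) with $\tau=t^{m}$. Put
\[
I_{0}=\int_{0}^{\tau}s^{1/p_{0}}F^{\ast}(s)\frac{ds}{s},\qquad I_{1}=\int_{\tau}^{1}s^{1/p_{1}}F^{\ast}(s)\frac{ds}{s}.
\]
Since $p_{0}\geq1$, we have $\lambda\tau^{1/p_{0}}\preceq I_{0}$. Hence
\[
\|\nabla^{k}b\|_{L^{p_{0},1}}\preceq I_{0},\qquad\|\nabla^{k}g\|_{L^{p_{1},1}}\preceq\lambda\tau^{1/p_{1}}+I_{1}\preceq\tau^{1/p_{1}-1/p_{0}}I_{0}+I_{1}.
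\]
By the choice of $m$, $t^{-1/q_{1}}\tau^{1/p_{1}-1/p_{0}}=t^{-1/q_{0}}$. Consequently
\begin{align*}
(f-\Pi f)^{\ast}(t) & \leq(b-\Pi b)^{\ast}(t/2)+(g-\Pi g)^{\ast}(t/2)\\
& \preceq t^{-1/q_{0}}\|\nabla^{k}b\|_{L^{p_{0},1}}+t^{-1/q_{1}}\|\nabla^{k}g\|_{L^{p_{1},1}}\\
& \preceq t^{-1/q_{0}}I_{0}+t^{-1/q_{1}}I_{1}=S(F^{\ast})(t).
\end{align*}

$(ii)\rightarrow(i)$. For $h\geq0$ and $i=0,1$, the choice of $m$ gives $t^{1/q_{i}}Sh(t)\leq\int_{0}^{1}s^{1/p_{i}}h(s)\frac{ds}{s}$.

The statement on r.i. spaces follows by applying the norm of $\hat{Y}$ to (ii). For the convexity, apply Theorem \ref{teoB} (iii) to the linear operator $f\mapsto f-\Pi f$, which vanishes on $\mathcal{P}$. If the two values of $p$ coincide, H\"{o}lder's inequality suffices.
\end{proof}

\begin{remark}
Let $\Omega$ be an $s$-John domain, $1<s\leq n/(n-1)$, and put $\nu=s(n-1)+1$. By \cite{HK} and \cite{KM}, (\ref{sp}) holds for $1\leq p<\nu$ and $\frac{1}{q}=\frac{1}{n}(\frac{\nu}{p}-1)$. If also $\Omega\in\mathcal{H}$, Theorem \ref{teoC} applies to any two of these inequalities, with $m=\nu/n>1$. In particular
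\[
\|f-f_{\Omega}\|_{L^{q,r}(\Omega)}\preceq\|\nabla f\|_{L^{p,r}(\Omega)},\qquad1<p<\nu,\quad1\leq r\leq\infty.
\]
The Hardy operator of \cite[Proposition 1]{MM} integrates from $t$, while $S$ separates the two regimes at $t^{m}$. This is the effect that the isoperimetric inequality alone does not see.
\end{remark}

Without a geometric hypothesis, Sobolev-Poincar\'{e} inequalities cannot be combined in this way.

\begin{proposition}
\label{contra}There is a bounded domain $\Omega\subset\mathbb{R}^{2}$ on which (\ref{sp}) holds for $(\frac{1}{p},\frac{1}{q})=(1,\frac{3}{4})$ and for $(\frac{1}{p},\frac{1}{q})=(\frac{1}{2},\frac{1}{10})$, but fails at the midpoint $(\frac{3}{4},\frac{17}{40})$.
\end{proposition}

\begin{proof}
Let $Q_{0}=(0,1)\times(-1,0)$. For each $r=4^{-j}$, $j\geq2$, we add the room $R=(2r,3r)\times(0,r)$ and connect it to $Q_{0}$ in two ways. The first is a door, the open segment of length $r^{2}$ in the middle of the lower side of $R$. The second is the corridor
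\[
L=\{z=(z_{1},z_{2}):z_{1}\geq3r,\ z_{2}\geq0,\ r/2<|z-(3r,0)|<r/2+w\},\qquad w=r^{3/2}.
\]
Let $\Omega$ be the resulting domain, and let $Q=(2r,4r)\times(-2r,0)$.

Consider either of the first two pairs $(p,q)$. Inequality (\ref{sp}) holds on $Q_{0}$, the squares $Q$ are disjoint, and $q\geq p$. It is therefore enough to show that, uniformly in $r$,
\[
\|f-f_{Q}\|_{L^{q}(R\cup L)}\preceq E,\qquad E=\|\nabla f\|_{L^{p}(Q\cup R\cup L)}.
\]
Cover $L$ by a chain of about $r/w$ overlapping, uniformly bi-Lipschitz squares $K_{i}$ of side $w$, which starts in $Q$ and ends in $R$. The Sobolev-Poincar\'{e} inequality on squares controls $f-f_{R}$ on $R$ and $f-f_{K_{i}}$ on $K_{i}$, so only the mean values remain to be estimated. We compare them along the chain, and along dyadically shrinking squares inside $Q$ and $R$.

For $p=1$ this gives $|f_{K_{i}}-f_{Q}|+|f_{R}-f_{Q}|\preceq E/w$, and $|R\cup L|^{3/4}\simeq w$. For $p=2$ it gives $|f_{K_{i}}-f_{Q}|\preceq(r/w)^{1/2}E=r^{-1/4}E$, and $|L|^{1/10}\simeq r^{1/4}$. Passing through the door we also get $|f_{R}-f_{Q}|\preceq E\log(1/r)$, and $|R|^{1/10}\log(1/r)\preceq1$. This proves the two inequalities.

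Now let $f=0$ outside $R\cup L$. On $L$ let $f$ be linear in the angle, equal to $0$ at $Q_{0}$ and to $1$ at $R$. On $R$ let $f=1$, except within distance $2r^{2}$ of the center of the door, where $f$ decreases to $0$ with slope $r^{-2}$. Then
\[
\|\nabla f\|_{4/3}\preceq(r^{4/3}+wr^{-1/3})^{3/4}\simeq r^{7/8},\qquad\|f-f_{\Omega}\|_{40/17}\succeq r^{17/20}.
\]
Since $17/20<7/8$, (\ref{sp}) fails at the midpoint.
\end{proof}

\begin{remark}
\label{inh}Theorem \ref{teoB} is false for the spaces $W^{k,p}(\Omega)$ with their full norms, even for $k=1$ and simply connected planar domains. Fix $1<p<\infty$. For each $r=4^{-j}$, $j\geq2$, attach to $Q_{0}$ the room $(2r,3r)\times(r,2r)$ by a single straight corridor of length $r$ and width $r^{p+1}$. Let $f$ be $1$ in the room, linear in the corridor and $0$ elsewhere. Then $\|f\|_{W^{1,p}}\simeq r^{2/p}$.

Suppose that $f=b+g$ and $\|\nabla g\|_{\infty}\leq c/r$, with $c$ a small constant. Then $g$ oscillates by at most $1/2$ on the union of the room, the corridor and the adjacent square of side $r$ in $Q_{0}$. Hence $\|b\|_{1}\succeq r^{2}$. It follows that $K(r^{3},f;W^{1,1},W^{1,\infty})\succeq r^{2}$. So the norm of $f$ in $(W^{1,1},W^{1,\infty})_{1-1/p,p}$ is $\succeq r^{3/p-1}$, which is not $O(r^{2/p})$ as $r\rightarrow0$.
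\end{remark}

\section{\label{sec4}The Neumann Problem}

We use the stability theorem of \v{S}ne\u{\i}berg \cite{Sn}. Let $\mathcal{L}$ be a bounded operator between two Banach couples. Then the set of $\theta\in(0,1)$ for which $\mathcal{L}$ is an isomorphism between the corresponding complex interpolation spaces is open.

\begin{proof}[Proof of Theorem \ref{teoD}]
Write $Z_{p}=\dot{W}^{k,p}$, and let $Z_{p}^{\ast}$ be its antidual. For $1<p<\infty$ the space $Z_{p}$ is isometric to a closed subspace of $L^{p}$, and so it is reflexive. By (\ref{atoms}), $Z_{4/3}\cap Z_{4}$ is dense in both $Z_{4/3}$ and $Z_{4}$. Let $\frac{1}{p}=\frac{3}{4}(1-\theta)+\frac{1}{4}\theta$. Theorem \ref{teoB} (iii) and the duality theorem for the complex method \cite[Corollary 4.5.2]{BL} give
\[
[Z_{4/3},Z_{4}]_{\theta}=Z_{p},\qquad[Z_{4}^{\ast},Z_{4/3}^{\ast}]_{\theta}=Z_{p^{\prime}}^{\ast}.
\]
The operator defined by $(\mathcal{L}u)(\varphi)=\int_{\Omega}\langle\mathcal{A}\nabla^{k}u,\nabla^{k}\varphi\rangle$ maps $Z_{4/3}$ to $Z_{4}^{\ast}$ and $Z_{4}$ to $Z_{4/3}^{\ast}$. For $\theta=1/2$ we have $p=2$, and $\mathcal{L}:Z_{2}\rightarrow Z_{2}^{\ast}$ is an isomorphism by the Lax-Milgram lemma. Hence $\mathcal{L}:Z_{p}\rightarrow Z_{p^{\prime}}^{\ast}$ is an isomorphism for $p$ near $2$. It remains to note that $H$ defines an element of $Z_{p^{\prime}}^{\ast}$ of norm at most $\|H\|_{p}$.
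\end{proof}

If $|\Omega|<\infty$ and $p>2$, the solution just found is the finite energy solution, which therefore has its gradient in $L^{p}(\Omega)$. Taking $k=1$ and $\mathcal{A}$ the identity, we see that the Helmholtz decomposition of $L^{p}(\Omega)$ holds for $p$ near $2$ on every $\Omega\in\mathcal{H}$.

\section{Appendix}

Here we verify that the domains mentioned in the Introduction belong to $\mathcal{H}$. These facts are known. For Gromov hyperbolic domains, (\ref{H2}) is due to Zhou, Rasila and Guan \cite{ZRG}; we include a short argument for the reader's convenience.

\begin{lemma}
(i) There is an absolute constant $A$ such that every simply connected domain $\Omega\subsetneq\mathbb{R}^{2}$ belongs to $\mathcal{H}(A)$.

(ii) Every bounded domain in $\mathbb{R}^{n}$ that is Gromov hyperbolic in the quasihyperbolic metric belongs to $\mathcal{H}$.
\end{lemma}

\begin{proof}
(i) Let $\gamma$ be the hyperbolic geodesic from $x$ to $y$. Then (\ref{H2}) is the Gehring-Hayman theorem for diameters \cite[Theorem 4.20]{Po}.

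Given $z\in\gamma$, let $\phi$ be a conformal map of the unit disc onto $\Omega$ such that $\phi(0)=z$ and $\phi^{-1}(\gamma)$ is real. By Koebe's theorem $|\phi^{\prime}(0)|\leq4d(z)$. Normalized univalent functions form a bounded subset of $H^{1/4}$, and the radial maximal operator maps $H^{1/4}$ to $L^{1/4}$ (cf. \cite[Chapters 1 and 3]{Du}). By Chebyshev's inequality there are two radii, one in each of the upper and lower half discs, on which $|\phi-z|<Ad(z)$, with $A$ absolute. Their union separates $(-1,0)$ from $(0,1)$, and its image is a connected subset of $B(z,Ad(z))$ that contains $z$. This gives (\ref{H1}).

(ii) Let $\kappa$ be the quasihyperbolic metric, with length element $ds/d$. Suppose that each side of a geodesic triangle lies within distance $\delta_{0}$ of the union of the other two. We take for $\gamma$ a quasihyperbolic geodesic. The ball separation theorem (\cite{BHK}, \cite[Theorem 0.1]{BB}) provides a constant $A_{0}\geq1$ such that every curve with the same endpoints as $\gamma$ passes within inner distance $A_{0}d(z)$ of each $z\in\gamma$. This gives (\ref{H1}).

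To prove (\ref{H2}) we use the elementary estimates
\[
|z-z^{\prime}|\leq(e^{\kappa(z,z^{\prime})}-1)d(z),\qquad\kappa(z,z^{\prime})\leq\frac{2|z-z^{\prime}|}{d(z)}\ \text{ if }|z-z^{\prime}|\leq\frac{d(z)}{2}.
\]
We may assume that $x=0$ and $\diam\beta=1$. If $d(0)\geq2$, these estimates give $|z|\leq4$ on $\gamma$. So let $d(0)<2$, and thus $d(z)\leq2+|z|$ in $\Omega$.

For $w\in\beta$ let $\gamma_{w}$ be a geodesic from $0$ to $w$, with $\gamma_{y}=\gamma$, and let $R(w)=\max_{z\in\gamma_{w}}|z|$. By ball separation, $d(z)\geq1/A_{0}$ whenever $z\in\gamma_{w}$ and $|z|\geq2$. If $\kappa(w,w^{\prime})\leq1$, then $\gamma_{w^{\prime}}$ lies within $\kappa$-distance $\delta_{0}+1$ of $\gamma_{w}$, and so $R(w^{\prime})\leq C_{1}(R(w)+2)$ with $C_{1}=C_{1}(\delta_{0})$. Moving along $\beta$ in small steps we find, for each $\ell\in[4,R(y)]$, a point $w$ with $\ell\leq R(w)\leq C_{1}(\ell+2)$.

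Let $z_{1},z_{2}$ be the endpoints of a maximal subarc of $\gamma_{w}$ that lies in $\{|z|\geq2\}$ and contains a point with $|z|=R(w)$. Then
\[
\log\Big(1+\frac{\ell-2}{4}\Big)\leq\kappa(z_{1},z_{2})\leq\Psi(\ell),
\]
where $\Psi$ is increasing and depends only on $n,A_{0},\delta_{0}$. The upper bound follows by counting volume, because points of the subarc at $\kappa$-distance at least $2$ from each other are at Euclidean distance at least $1/(2A_{0})$.

The points $z_{1},z_{2}$ belong to $\{|z|=2,\ d(z)\geq1/A_{0}\}$. This set can be covered by $N=N(n,A_{0})$ sets of $\kappa$-diameter at most $2$. Hence $\kappa(z_{1},z_{2})$ lies in one of $N^{2}$ intervals of length $8$ that do not depend on $\ell$. Choose $4=\ell_{0}<\ell_{1}<\cdots<\ell_{N^{2}}$ with $\log(1+(\ell_{j+1}-2)/4)>\Psi(\ell_{j})+8$. If $R(y)\geq\ell_{N^{2}}$, we obtain $N^{2}+1$ values of $\kappa(z_{1},z_{2})$, no two of them in the same interval. This is impossible, and so $\diam\gamma\leq2\ell_{N^{2}}$.
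\end{proof}

\begin{thebibliography}{99}
\bibitem{AF}E. Acerbi and N. Fusco, \textsl{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{Au}P. Auscher, \textsl{On necessary and sufficient conditions for $L^{p}$-estimates of Riesz transforms associated to elliptic operators on $\mathbb{R}^{n}$ and related estimates}, Mem. Amer. Math. Soc. \textbf{186} (2007), no. 871.

\bibitem{Ba}N. Badr, \textsl{Real interpolation of Sobolev spaces}, Math. Scand. \textbf{105} (2009), 235--264.

\bibitem{BB}Z. M. Balogh and S. M. Buckley, \textsl{Geometric characterizations of Gromov hyperbolicity}, Invent. Math. \textbf{153} (2003), 261--301.

\bibitem{BS}C. Bennett and R. Sharpley, \textsl{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{BL}J. Bergh and J. L\"{o}fstr\"{o}m, \textsl{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

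\bibitem{BHK}M. Bonk, J. Heinonen and P. Koskela, \textsl{Uniformizing Gromov hyperbolic spaces}, Ast\'{e}risque \textbf{270} (2001).

\bibitem{BrK}Yu. A. Brudnyi and N. Ya. Krugljak, \textsl{Interpolation Functors and Interpolation Spaces I}, North-Holland, Amsterdam, 1991.

\bibitem{BK}S. Buckley and P. Koskela, \textsl{Sobolev-Poincar\'{e} implies John}, Math. Res. Lett. \textbf{2} (1995), 577--593.

\bibitem{CM}C. P. Calder\'{o}n and M. Milman, \textsl{Interpolation of Sobolev spaces. The real method}, Indiana Univ. Math. J. \textbf{32} (1983), 801--808.

\bibitem{CD}V. Chepoi and F. Dragan, \textsl{A note on distance approximating trees in graphs}, European J. Combin. \textbf{21} (2000), 761--766.

\bibitem{DS}R. DeVore and K. Scherer, \textsl{Interpolation of linear operators on Sobolev spaces}, Ann. of Math. \textbf{109} (1979), 583--599.

\bibitem{Du}P. L. Duren, \textsl{Theory of $H^{p}$ Spaces}, Academic Press, New York, 1970.

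\bibitem{HK}P. Haj\l asz and P. Koskela, \textsl{Isoperimetric inequalities and imbedding theorems in irregular domains}, J. London Math. Soc. \textbf{58} (1998), 425--450.

\bibitem{Ho}L. H\"{o}rmander, \textsl{The Analysis of Linear Partial Differential Operators I}, Springer, Berlin, 1983.

\bibitem{JJ}S. Janson and P. W. Jones, \textsl{Interpolation between $H^{p}$ spaces: the complex method}, J. Funct. Anal. \textbf{48} (1982), 58--80.

\bibitem{Jo}P. W. Jones, \textsl{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981), 71--88.

\bibitem{KM}T. Kilpel\"{a}inen and J. Mal\'{y}, \textsl{Sobolev inequalities on sets with irregular boundaries}, Z. Anal. Anwendungen \textbf{19} (2000), 369--380.

\bibitem{KRZ}P. Koskela, T. Rajala and Y. R.-Y. Zhang, \textsl{A density problem for Sobolev spaces on Gromov hyperbolic domains}, Nonlinear Anal. \textbf{154} (2017), 189--209.

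\bibitem{KZ}P. Koskela and Y. R.-Y. Zhang, \textsl{A density problem for Sobolev spaces on planar domains}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1--14.

\bibitem{Man}J. F. Manning, \textsl{Geometry of pseudocharacters}, Geom. Topol. \textbf{9} (2005), 1147--1185.

\bibitem{MM}J. Mart\'{\i}n and M. Milman, \textsl{Self improving Sobolev-Poincar\'{e} inequalities, truncation and symmetrization}, Potential Anal. \textbf{29} (2008), 391--408.

\bibitem{Me}N. G. Meyers, \textsl{An $L^{p}$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 189--206.

\bibitem{Mi}M. Milman, \textsl{Complex interpolation and geometry of Banach spaces}, Ann. Mat. Pura Appl. \textbf{136} (1984), 317--328.

\bibitem{Na}D. Nandi, \textsl{A density result for homogeneous Sobolev spaces}, preprint.

\bibitem{NRS}D. Nandi, T. Rajala and T. Schultz, \textsl{A density result for homogeneous Sobolev spaces on planar domains}, Potential Anal. \textbf{51} (2019), 483--498.

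\bibitem{Po}Ch. Pommerenke, \textsl{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{Sn}I. Ya. \v{S}ne\u{\i}berg, \textsl{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. \textbf{9} (1974), 214--229.

\bibitem{ZRG}Q. Zhou, A. Rasila and T. Guan, \textsl{Pommerenke's theorem on Gromov hyperbolic domains}, preprint.
\end{thebibliography}
\end{document}
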